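\documentclass[amssymb,amsmath,aps,twocolumn]{revtex4}

\newcommand{\sla}[1]{#1\!\!\!/}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Detecting an invisible Higgs boson at the LHC with a sum rule
for the $q\bar q\to ZZ$ background}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the search for an invisible Higgs boson in $ZH$ production
with $Z\to\ell^+\ell^-$. Its largest background, $q\bar q\to
Z(\to\ell^+\ell^-)Z(\to\nu\bar\nu)$, is at present taken from control
samples or from simulation. We show that it can be subtracted without
either. A weight built from the two lepton transverse momenta has, at
leading order, mean exactly zero for this background and exactly one
for the signal, for any parton distributions. We also give the optimal
weight in the presence of lepton cuts, and the $O(\alpha_s)$ correction
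in the limit of a tight jet veto. The large-$p_T$ form of the
correction is below $1\%$ of the background at $p_T=300$ GeV. For
$p_T>200$ GeV and full lepton acceptance, the weight raises the
significance over this background by a factor of at least $1.6$
relative to an ideal $ZZ\to4\ell$ subtraction. The smaller $gg\to ZZ$
and $WZ$ backgrounds are not cancelled.
\end{abstract}

\maketitle

\section{Introduction}

Whether the Higgs boson couples to dark matter is one of the main
questions left to the LHC. In the standard model its invisible
branching ratio is only about $0.1\%$, so a larger value would signal
new particles. A clean channel for this search is $ZH$ production with
$Z\to\ell^+\ell^-$, $\ell=e,\mu$. It has no mass peak, and its reach
depends on how well the irreducible background
$Z(\to\ell^+\ell^-)Z(\to\nu\bar\nu)$ is known.

Zhu proposed to subtract this background by rescaling the measured
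$ZZ\to4\ell$ rate \cite{Zhu}. Four-lepton control samples are now
standard, and $WZ$ samples have been used as well \cite{CMS,ATLAS}.
However, four-lepton events are rare. The ATLAS search with 139
fb$^{-1}$, which limits the invisible branching ratio to $19\%$, has
314 of them against 6382 events in the signal region. It therefore
relies on simulation for $ZZ$, and background modelling, above all that
of $ZZ$, is its leading systematic uncertainty \cite{ATLAS}. The larger
$Z\gamma$ sample can be used instead, at the price of a calculated
ratio of cross sections. With NNLO QCD and NLO electroweak corrections
this ratio is uncertain by $3$--$4\%$, and by up to $10\%$ for
$p_T<300$ GeV when QCD radiation is vetoed \cite{Zgamma}.

Another handle is the $Z$ polarization, which was studied for
$e^+e^-\to ZH,ZZ$ by Mahlon and Parke \cite{MP}. The work closest to
ours is that of Gon\c{c}alves and Nakamura. They derived the angular
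coefficients of the $ZH$ signal analytically \cite{GN1}, and found that
a fit to the lepton angles improves the invisible Higgs limit by about
$20\%$ \cite{GN2}. Yang and Li made a related matrix element analysis
of dark matter models \cite{YL}. In both studies the $ZZ$ angular
distribution is computed numerically, by integrating over the
unobserved $Z$ with a chosen set of parton distribution functions
(PDFs).

In this paper we show that one combination of the $ZZ$ angular
coefficients does not depend on the unobserved $Z$ at all. Write the
lepton transverse momenta as complex numbers
$\zeta_{j}=p^x_{j}+ip^y_{j}$, and give each event the weight
\begin{equation}
\omega=2-5\,\re\!\left[\left(\frac{\zeta_1-\zeta_2}
{\zeta_1+\zeta_2}\right)^{2}\right].
\label{omega}
\end{equation}
We prove that at leading order (LO), for every dilepton four-momentum,
the averages over the decay angles are
\begin{equation}
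\av{\omega}_{ZZ}=0,\qquad \av{\omega}_{ZH}=1 .
\label{main}
\end{equation}
The sum of the weights thus estimates the number of signal events with
no knowledge of the $ZZ$ rate, its spectrum, the PDFs or the
luminosity. This estimate is uncorrelated with the event count, so it
improves on every method that only normalizes the background.

The sum rule behind Eq.~(\ref{main}) is the part of Collins' relation
for $q\bar q\to\gamma^*g$ \cite{Collins} that survives when the
recoiling boson is massive. The tree and one-loop amplitudes for
$q\bar q\to ZZ$ have long been known \cite{GK,DKS}, and the amplitude
zero used below is implicit in them. To our knowledge the sum rule, its
one-loop correction and the resulting subtraction have not been given
before.

\section{Detailed calculation}

The signal and the background which we consider are
\begin{align}
&q\bar q\to Z(\to\ell^+\ell^-)+H_{inv},\\
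&q\bar q\to Z/\gamma^*(\to\ell^+\ell^-)+Z(\to\nu\bar\nu),
\label{bkg}
\end{align}
where both bosons in Eq.~(\ref{bkg}) are attached to the quark line.
Quarks and leptons are massless. Other backgrounds are discussed in
Sec.~III. We first derive Eq.~(\ref{main}), then include lepton cuts
and the QCD correction, and finally obtain the significance.

Let $p_1,p_2$ be the momenta of the quark and antiquark, and $k,k'$
those of the charged lepton pair and the invisible system. The masses
$k^2=m^2$ and $k'^2=M^2$ are arbitrary. We define
\begin{gather}
a=p_1-k,\qquad b=k-p_2,\nonumber\\
s=(p_1+p_2)^2,\qquad t=a^2,\qquad u=b^2,\nonumber\\
m_T^2=m^2+p_T^2,\qquad c=m^2/m_T^2,
\end{gather}
where $p_T>0$ is the dilepton transverse momentum. We work in the
partonic rest frame, with the quark along $\hat z$ and $\vec p_T$ along
$\hat x$. For any vector let $V_\pm=V^0\pm V^3$ and
$V_{R,L}=V^1\pm iV^2$. Then $a_+=k'_+$, $a_-=-k_-$, $b_+=k_+$,
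$b_-=-k'_-$ and $b_{R,L}=-a_{R,L}=p_T$, so that
\begin{gather}
k_+k_-=m_T^2,\qquad k'_+k'_-=M^2+p_T^2,\nonumber\\
k_-k'_+=-(t+p_T^2),\qquad k_+k'_-=-(u+p_T^2).
\label{kin}
\end{gather}

The Collins-Soper axes \cite{CS} of the dilepton rest frame are
\begin{gather}
e_x=\frac{p_T}{m\,m_T}\,k+\sqrt c\,\hat x,\qquad e_y=\hat y,\nonumber\\
e_z=(k^3,0,0,k^0)/m_T .
\label{axes}
\end{gather}
They are fixed by $k$ and the beam line. Let $n$ be the lepton
direction in this frame. We do not distinguish the lepton charges, so
only the part of the distribution even in $n$ matters:
\begin{equation}
f(n)=\frac{3}{8\pi}\left(1-\rho_{ij}n_in_j\right).
\label{f}
\end{equation}
Here $\rho$ is the real part of the spin density matrix of the visible
boson, with unit trace. Integration over the sphere gives
\begin{gather}
\av{n_i^2}=\frac{2-\rho_{ii}}5,\qquad
\av{n_i^4}=\frac{9-6\rho_{ii}}{35},\nonumber\\
\av{n_x^2n_y^2}=\frac{2+\rho_{zz}}{35}.
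\label{mom}
\end{gather}
The difference of the lepton momenta is $m\,n_ie_i$. Hence
$\zeta_1-\zeta_2=m_Tn_x+imn_y$ and $\zeta_1+\zeta_2=p_T$, and
\begin{align}
\omega&=\frac{(2-5n_x^2)-c\,(2-5n_y^2)}{1-c},\label{omn}\\
\av{\omega}&=\frac{\rho_{xx}-c\rho_{yy}}{1-c}.\label{mean}
\end{align}

We now compute $\rho$. For a right-handed quark line the Weyl spinors
are $s^{1/4}(1,0)$ and $s^{1/4}(0,1)$. Denote
$\bar v(p_2)\sla P\sla C\sla Q\,u(p_1)/\sqrt s$ by $[PCQ]$, and
similarly for a single vector. Multiplying the $2\times2$ matrices, we
find $[C]=-C_R$ and
\begin{align}
[PCQ]={}&P_+C_RQ_-+P_RC_LQ_R\nonumber\\
&-P_RC_+Q_--P_+C_-Q_R .
\label{chain}
\end{align}
A left-handed line follows from $y\to-y$, and a quark from the other
beam from a rotation by $\pi$ about $\hat x$. Neither changes the
diagonal of $\rho$.

The signal amplitude for polarization $e$ is proportional to
$[e]=-e_R$. For $e_x,e_y,e_z$ one has $e_R=1/\sqrt c,\ i,\ 0$.
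Therefore
\begin{equation}
\rho^{ZH}=\frac{{\rm diag}(1,c,0)}{1+c},
\label{rhoS}
\end{equation}
as found in Ref.~\cite{GN1}. Equation~(\ref{mean}) then gives
$\av{\omega}_{ZH}=1$ for any Higgs boson mass.

The background amplitude is, up to couplings and boson propagators,
\begin{equation}
T(e)=\frac{[Cae]}{t}+\frac{[ebC]}{u},
\label{tree}
\end{equation}
where $C$ is the neutrino current. In both terms $e$ stands at an end
of the chain, so by Eq.~(\ref{chain}) $T$ does not depend on $e_L$. The
vector $\varepsilon=\hat x+i\hat y$ has no other component, and thus
\begin{equation}
T(\varepsilon)=0 .
\label{zero}
\end{equation}
In terms of spinors, $\sla\varepsilon u(p_1)=\bar
v(p_2)\sla\varepsilon=0$. Current conservation gives $T(k)=0$.
Combining these two zeros with Eq.~(\ref{axes}), we obtain
\begin{equation}
T(e_x)=\sqrt c\;T(\hat x)=-i\sqrt c\;T(e_y).
\label{amp}
\end{equation}
Up to the sign, this holds for every flavor and chirality and for all
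neutrino momenta. Since $c$ depends only on the observed $k$, the
relation $|T(e_x)|^2=c|T(e_y)|^2$ survives the sum over all unobserved
variables with any PDFs. Hence
\begin{equation}
\rho^{ZZ}_{xx}=c\,\rho^{ZZ}_{yy},
\label{rule}
\end{equation}
which completes the proof of Eq.~(\ref{main}). In terms of the usual
coefficients $A_0=2\rho_{zz}$ and $A_2=2(\rho_{yy}-\rho_{xx})$,
\begin{equation}
\frac{A_2}{2-A_0}=\pm\frac{p_T^2}{p_T^2+2m^2},
\label{A}
\end{equation}
with the upper sign for $ZZ$ and the lower sign for $ZH$.

For the variance and for the treatment of cuts we need the rest of
$\rho^{ZZ}$. From Eqs.~(\ref{kin}), (\ref{chain}) and (\ref{tree}),
\begin{align}
T(\hat x)={}&p_T\Big(\frac1u-\frac1t\Big)C_R+\frac{k_-C_+}{t}
-\frac{k_+C_-}{u},\label{Tx}\\
m_TT(e_z)={}&p_T\Big(\frac{k_-C_+}{t}+\frac{k_+C_-}{u}\Big)-EC_R,
\end{align}
where $E=2+p_T^2/t+p_T^2/u>0$. Both vanish for $C=k'$, so the
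integration over the neutrino angles amounts to a contraction with
$-g^{\mu\nu}$. If $T^j$ is the coefficient of $C_j$, half of this
contraction is
\begin{align}
\av{T,T'}={}&T^{R*}T'^R+T^{L*}T'^L\nonumber\\
&-T^{+*}T'^--T^{-*}T'^+ .
\end{align}
Then $\rho^{ZZ}_{ij}\propto W_{ij}=\re\av{T(e_i),T(e_j)}$, where
$W_{xy}=W_{yz}=0$ and
\begin{align}
W_{yy}&=F\equiv p_T^2\Big(\frac1t-\frac1u\Big)^2+\frac{2m_T^2}{tu},
\nonumber\\
W_{xx}&=cF,\qquad W_{zz}=(1-c)F+\frac{4M^2}{tu},\nonumber\\
W_{xz}&=\sqrt{c(1-c)}\,\Big(\frac1t-\frac1u\Big)E .
\label{W}
\end{align}
For $W_{zz}$ we used $(t+p_T^2)(u+p_T^2)=m_T^2(M^2+p_T^2)$. At $M=0$ we
recover Collins' result $A_0=A_2=1-c$ \cite{Collins}. For $M\ne0$ the
Lam-Tung relation $A_0=A_2$ \cite{LT} fails and each coefficient
depends on the PDFs, while Eq.~(\ref{A}) remains exact.

For on-shell bosons, $M=m$, the inequality $F\ge2m_T^2/(tu)$ implies
$W_{zz}\le(1+c)F$. Thus $(1-c)/2\le\rho_{zz}\le1/2$ for any PDFs.
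Equations~(\ref{mom}), (\ref{omn}) and (\ref{rule}) now give
\begin{gather}
\av{\omega^2}_{ZZ}=\frac{17+6c+17c^2+20c\rho_{zz}}{7(1-c)^2}
\le\frac1{\eta_0},\nonumber\\
\eta_0=\frac{7(1-c)^2}{17+16c+17c^2}.
\label{eta}
\end{gather}

These formulas can be compared with the simulation in Table~I of
Ref.~\cite{GN2}, for $p_T>200$ GeV. In our notation it gives
$\rho_{zz}=0.481$ for $ZZ$ at LO, inside the allowed range
$0.41$--$0.50$. It also gives $A_2/(2-A_0)=0.79$ for $ZZ$ and $-0.80$
for $ZH$. The two values are nearly opposite, as Eq.~(\ref{A}) requires
for similar $p_T$ spectra. At next-to-leading order the $ZZ$ value is
$0.80$.

Lepton cuts distort Eq.~(\ref{f}), and $\omega$ must then be modified.
The cancellation can be kept exact by a projection of the kind used for
optimal observables \cite{AS,DN} and $s$Weights \cite{splot}. Fix $k$,
and let ${\cal E}(n)={\cal E}(-n)$ be the known lepton efficiency,
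nonzero on a set of positive area. By Eq.~(\ref{W}) the background
distribution before cuts lies in the space ${\cal V}$ spanned by
\begin{equation}
c(1-n_x^2)+1-n_y^2,\qquad 1-n_z^2,\qquad n_xn_z .
\end{equation}
No smaller space is enough for arbitrary PDFs. Indeed, as functions of
the unobserved rapidity difference of the two bosons, $W_{zz}/F$ is
even and not constant, while $W_{xz}/F$ is odd and not zero.

Let $r(n)>0$ be any even trial function for the event density before
cuts, and define $(f_1,f_2)=\int d\Omega\,{\cal E}f_1f_2/r$. Let $g$ be
the signal distribution given by Eqs.~(\ref{f}) and (\ref{rhoS}), and
$g_\perp$ its component orthogonal to ${\cal V}$. The signal violates
Eq.~(\ref{rule}), so $g_\perp$ is a nonzero polynomial on the sphere
and $(g_\perp,g_\perp)>0$. The weight
\begin{equation}
\omega_{\cal E}=\frac{g_\perp}{r\,(g_\perp,g_\perp)}
\label{opt}
\end{equation}
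then satisfies
\begin{equation}
\int d\Omega\,{\cal E}f\omega_{\cal E}=0\ \ (f\in{\cal V}),\qquad
\int d\Omega\,{\cal E}g\,\omega_{\cal E}=1 .
\label{cond}
\end{equation}
Its sum over the accepted events is an unbiased estimate of the signal
yield before cuts, whatever $r$ was chosen. If $r$ is the true density,
the Poisson variance of this sum is $\int d\Omega\,{\cal
E}r\omega_{\cal E}^2=1/(g_\perp,g_\perp)$. No other weight $\omega'$
obeying Eq.~(\ref{cond}) does better, since the Schwarz inequality
gives
\begin{equation}
1=(g_\perp,r\omega')^2\le(g_\perp,g_\perp)
\int d\Omega\,{\cal E}r\omega'^2 .
\end{equation}

The optimum is elementary at large $p_T$. For $c\to0$ and $B$
background events before cuts, $r=3B(1+n_x^2)/16\pi$ and
$g=3(1-n_x^2)/8\pi$. A cut $p_T(\ell)>p_{min}$ becomes
$|n_x|<\beta=1-2p_{min}/p_T$. The space ${\cal V}$ is spanned by $r$,
$n_y^2-n_z^2$ and $n_xn_z$, and the last two are orthogonal to both $r$
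and $g$. Only $r$ has to be projected out, and
\begin{align}
B\,(g_\perp,g_\perp)={}&\beta^3-9\beta+12\arctan\beta\nonumber\\
&-\frac{\beta(3-\beta^2)^2}{3+\beta^2}.
\label{J}
\end{align}
The same projection gives the Fisher information of a fit which knows
the $ZZ$ shape exactly and leaves only its normalization free. In this
limit, independence of the PDFs costs no precision. Without cuts
Eq.~(\ref{J}) equals $3\pi-9=0.425$, and the simple weight $\omega$,
with $\eta_0=7/17$, reaches $97\%$ of it. For $\beta=0.9$ and $0.8$ it
falls to $0.29$ and $0.18$, so low lepton thresholds are valuable, as
also noted in Ref.~\cite{GN2}.

We turn to the $O(\alpha_s)$ correction to $\av{\omega}_{ZZ}$, for full
lepton acceptance. In the soft and initial-state collinear limits, the
squared real emission amplitudes of the $q\bar q$ and $qg$ channels
reduce to universal factors times the Born term \cite{CaSe}. The PDF
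counterterms are also proportional to the Born term. But the weighted
Born term vanishes for all parton momenta. The counterterms therefore
drop out, and the weighted real emission is integrable. If radiation
above a transverse momentum $p_{veto}$ is vetoed, its contribution
tends to zero as $p_{veto}\to0$. Thus the terms in $\ln^2p_{veto}$ and
$\ln p_{veto}$ which affect the rate are absent from the weighted cross
section. In this limit only the virtual correction remains.

The one-loop amplitude ${\cal M}$ still obeys ${\cal M}(k)=0$, so
\begin{equation}
W_{xx}-cW_{yy}=c\,\re\av{{\cal M}(\varepsilon^*),{\cal M}(\varepsilon)}.
\end{equation}
By Eq.~(\ref{zero}), ${\cal M}(\varepsilon)$ starts at one loop and we
may set ${\cal M}(\varepsilon^*)=2T(\hat x)$. Normalizing to the Born
cross section at fixed $s$ and $t$, we get
\begin{equation}
\av{\omega}_{ZZ}=\frac{m^2}{p_T^2}\,\rho_{yy}\,\kappa,\quad
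\kappa=\frac{2}{F}\,\re\av{T(\hat x),{\cal M}(\varepsilon)} .
\label{kappa}
\end{equation}

Every diagram with $\sla\varepsilon$ next to an external spinor
vanishes. For the $t$-channel ordering this leaves the correction to
the vertex of the visible boson, and the box. Let the gluon and quark
propagators carry $l$, $l+p_1$, $l+a$ and $l-p_2$, with Feynman
parameters $x_0,x_1,x_2,x_3$. The last one is absent in the vertex. The
ultraviolet part of the vertex is proportional to $\sla\varepsilon
u(p_1)=0$, and the numerators vanish in all soft and collinear regions.
We can therefore work in four dimensions. Contracting the gluon index
gives the numerators
\begin{gather*}
-2(\sla l+\sla p_1)\,\sla\varepsilon\,(\sla l+\sla a)\,u(p_1)
\quad\mbox{(vertex)},\\
-4\,(\varepsilon\cdot l)\,[(l+a)\,C\,(l-p_2)]\quad\mbox{(box)},
\end{gather*}
each with the measure $-4\pi i\alpha_sC_F\,d^4l/(2\pi)^4$, where
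$C_F=4/3$. We shift $l\to l-x_1p_1-x_2a+x_3p_2$, use $\varepsilon\cdot
a=p_T$, and integrate over $l$. The two diagrams add up to
\begin{align}
{\cal M}_t(\varepsilon)=\frac{\alpha_sC_F}{\pi}\,p_T\bigg\{&
\frac{L\,C_R}{2(m^2-t)}-K_0C_R\nonumber\\
&-\int[dx]\,\frac{x_2[PCQ]}{\Delta^2}\bigg\}.
\label{loop}
\end{align}
The first term is the vertex, and the second comes from the part of the
box quadratic in the shifted $l$. Here
$[dx]=d^4x\,\delta(1-\sum x_i)$ and
\begin{gather*}
P=(1-x_2)a-x_1p_1,\qquad Q=x_2a+(1-x_3)p_2,\\
\Delta=-sx_1x_3-tx_0x_2-m^2x_1x_2-M^2x_2x_3-i0,\\
L=\ln\frac{-t}{-m^2-i0},\qquad K_0=\int[dx]\,\frac{x_2}{\Delta}.
\end{gather*}
Since $P_+=(x_0+x_3)\sqrt s-(1-x_2)k_+$ and $Q_-=(1-x_3)\sqrt
s-x_2k_-$, Eq.~(\ref{Tx}) gives $\av{T(\hat x),[PCQ]}=-p_T{\cal N}$
with
\begin{equation}
{\cal N}=\sqrt s\left(\frac{(1-x_3)P_+}{t}-\frac{(x_0+x_3)Q_-}{u}\right).
\end{equation}
The other ordering follows from charge conjugation, $t\leftrightarrow
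u$. For arbitrary masses the result is
\begin{align}
\kappa={}&\frac{\alpha_sC_F}{\pi}\,\frac{p_T^2}{tuF}\,
\re\big[J(t,u)+J(u,t)\big],\nonumber\\
J(t,u)={}&(t-u)\Big(\frac{L}{m^2-t}-2K_0\Big)\nonumber\\
&+2tu\int[dx]\,\frac{x_2{\cal N}}{\Delta^2}.
\label{exact}
\end{align}

The integrals can be done for $m^2,M^2\ll p_T^2$ at fixed $t/s$. They
are at most logarithmic in the masses, so the masses may be dropped in
${\cal N}$. Then
\begin{gather}
J=(u-t)(L/t+2K_0)+2u^2K_1+2t^2K_2,\nonumber\\
K_1=\int[dx]\,\frac{x_1x_2(1-x_3)}{\Delta^2},\nonumber\\
K_2=\int[dx]\,\frac{x_2(x_0+x_3)(x_0+x_1)}{\Delta^2}.
\label{JK}
\end{gather}
We take $s,t,m^2<0$, with $u=-s-t$, and continue at the end. Put
$x_1=\lambda\bar\xi$, $x_2=\lambda\xi$, $x_3=\bar\lambda w$ and
$x_0=\bar\lambda\bar w$, where $\bar\xi=1-\xi$ and so on. The Jacobian
is $\lambda\bar\lambda$, and at $M=0$
\begin{equation}
\Delta=\lambda(\bar\lambda D+\lambda\mu),\qquad
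D=-s\bar\xi w-t\xi\bar w,
\end{equation}
with $\mu=-m^2\xi\bar\xi$. We need the two integrals
\begin{align}
\Phi&=\int\frac{d\xi\,dw}{D}=\frac{X^2+\pi^2}{2u},\qquad
X=\ln\frac ts,\nonumber\\
\Psi&=\int\frac{\xi\,d\xi\,dw}{D}=\frac{X-s\Phi}{u}.
\end{align}
The mass has to be kept only in $K_1$. There we use, for $\mu\to0$ and
with $D_{0,1}$ the values of $D$ at $w=0,1$,
\begin{gather*}
\int\frac{\lambda\bar\lambda\,d\lambda}{(\bar\lambda D+\lambda\mu)^2}
\simeq\frac{\ln(D/\mu)-2}{D^2},\qquad
\int\frac{dw}{D^2}=\frac1{D_0D_1},\\
\int dw\,\frac{\ln D}{D^2}=\frac{1}{D_0D_1}
\Big(1+\ln D_0-D_0\int\frac{dw}D\Big).
\end{gather*}
It follows that
\begin{gather}
K_0=\frac\Psi2,\qquad
K_1=\frac{L+t\Psi}{st}-\frac12\frac{\partial\Psi}{\partial s},\nonumber\\
K_2=\frac1{2st}+\frac12\frac{\partial\Phi}{\partial t}.
\end{gather}
As a check, the same steps show that Eq.~(\ref{loop}) vanishes in this
limit for $C=k'$, as current conservation requires. Inserting the $K_i$
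in Eq.~(\ref{JK}),
\begin{equation}
J=\frac{t^2+u^2}{st}L-1+\Big(\frac{2u}{s}-1\Big)X+\frac su(X^2+\pi^2).
\end{equation}
In the physical region $X=\ln\tau+i\pi$, where $\tau=-t/s$ and
$p_T^2=s\tau\bar\tau$. Also $tuF\to p_T^2(t^2+u^2)/(tu)$ and
$\rho_{yy}\to1/2$. The leading term at large $p_T$ is therefore
\begin{gather}
\av{\omega}_{ZZ}=-\frac{\alpha_sC_F}{2\pi}\,\frac{m^2}{p_T^2}
\left[\ln\frac{p_T^2}{m^2}+h(\tau)\right],\label{nlo}\\
h=\frac{\tau\left[\bar\tau+(2\bar\tau-\tau)\ln\tau+\ln^2\tau\right]
+(\tau\leftrightarrow\bar\tau)}{\tau^2+\bar\tau^2}.\nonumber
\end{gather}
The correction is suppressed by $m^2/p_T^2$ as well as by $\alpha_s$.
Its logarithmic term does not depend on the unobserved $\tau$, so the
PDFs enter only through the average of $h$.

We can now compare with the subtraction of a separately estimated
background. Suppose that $N$ events are observed, with $S$ signal and
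$B$ background events expected. Let $\hat B$ be an independent unbiased
estimate of $B$ with relative uncertainty $\delta$. It may come from
$4\ell$, $WZ$ or $Z\gamma$ events, or from theory. There are two
estimates of $S$,
\begin{equation}
\hat S_1=N-\hat B,\qquad \hat S_2=\sum_{i=1}^N\omega_i .
\end{equation}
In the absence of a signal, and at LO, Poisson statistics gives
\begin{gather}
{\rm Var}\,\hat S_1=B(1+B\delta^2),\qquad
{\rm Var}\,\hat S_2=B/\eta,\nonumber\\
{\rm Cov}(\hat S_1,\hat S_2)=B\av{\omega}_{ZZ}=0,
\label{var}
\end{gather}
where $1/\eta$ is $\av{\omega^2}_{ZZ}$ averaged over the sample. The
inverse variances add. For large samples with $S\ll B$ the combined
significance is
\begin{equation}
\frac{S}{\sqrt B}\left(\frac1{1+B\delta^2}+\eta\right)^{1/2},
\label{sig}
\end{equation}
which exceeds that of $\hat S_1$ by the factor
\begin{equation}
G=\sqrt{1+\eta\,(1+B\delta^2)}.
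\label{G}
\end{equation}
Since $\eta_0$ increases with $p_T$, we have $\eta\ge\eta_0$ with
$\eta_0$ evaluated at the $p_T$ cut, whatever the spectrum. With lepton
cuts, Eqs.~(\ref{var})--(\ref{G}) hold for $\omega_{\cal E}$ rescaled
to unit mean over the accepted signal, with the corresponding $\eta$.

For the four-lepton method $\hat B=RN_{4\ell}$, so $B\delta^2=R$. With
perfect acceptance and both lepton flavors, $R=\Gamma(Z\to{\rm
inv})/\Gamma(Z\to e^+e^-)=5.94$. In practice $R$ is about 10
\cite{Zgamma}. Note that the significances quoted in Ref.~\cite{Zhu}
use only the background left after subtraction, and omit the
fluctuations in Eq.~(\ref{var}). For example, its LHC entry of
$7.7\sigma$ ($m_H=120$ GeV, $p_T>100$ GeV, 10 fb$^{-1}$) has 83 signal
and 272 background events, of which 156 are subtracted. Even with the
smaller ratio $3.961$ used there, the significance of that subtraction
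is $83/\sqrt{272+3.961\times156}=2.8$. Our comparison includes these
fluctuations for both methods.

The gains are listed in Table~\ref{table1} and the QCD correction in
Table~\ref{table2}. All entries are direct evaluations of the formulas
above.

\begin{table}[htb]
\begin{tabular}{l|cccc}
\hline\hline
$p_T$ cut & $\eta_0$ & $G$ ($4\ell$) & $B_*$ ($\delta=3\%$)
& $B_*$ ($\delta=10\%$)\\
\hline
100 GeV & 0.075 & 1.23 & 13700 & 1230\\
150 GeV & 0.165 & 1.47 & 5600 & 504\\
200 GeV & 0.237 & 1.63 & 3580 & 322\\
300 GeV & 0.318 & 1.79 & 2390 & 215\\
500 GeV & 0.374 & 1.90 & 1860 & 167\\
\hline\hline
\end{tabular}
\caption{Lower bounds on $\eta$ and on the gain $G$ over an ideal
four-lepton subtraction ($R=5.94$). For $B>B_*=(1/\eta_0-1)/\delta^2$,
the weight alone is more precise than a count with background
uncertainty $\delta$. The entries refer to the LO $q\bar q\to ZZ$
background with $m=M=m_Z$ and full lepton acceptance, and hold for any
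PDFs.}
\label{table1}
\end{table}

\begin{table}[htb]
\begin{tabular}{l|c|ccc}
\hline\hline
$\tau$ & $h(\tau)$ & $p_T=200$~~ & 300~~ & 500 GeV\\
\hline
0.5 & 1.27 & $-1.4\%$ & $-0.8\%$ & $-0.4\%$\\
0.2 & 0.73 & $-1.1\%$ & $-0.7\%$ & $-0.3\%$\\
0.05 & 0.34 & $-0.9\%$ & $-0.6\%$ & $-0.3\%$\\
\hline\hline
\end{tabular}
\caption{The shift of $\hat S_2$ as a fraction of $B$, from the
large-$p_T$ formula (\ref{nlo}) with $\alpha_s=0.11$. At 200 GeV the
neglected ratio $m^2/p_T^2$ is $0.21$, and Eq.~(\ref{exact}) should be
used for precise work.}
\label{table2}
\end{table}

Table~\ref{table1} shows that for $p_T>200$ GeV the gain over the
four-lepton method is at least $1.6$, which corresponds to a factor
$2.6$ in luminosity. For cuts above 140 GeV one has $\eta_0>1/(1+R)$,
so the weight is the better of the two even when used alone. Compared
with a calculated or $Z\gamma$-based normalization, the gain grows with
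luminosity: the significance of the count saturates at $S/(B\delta)$,
while Eq.~(\ref{sig}) does not. The shift in Table~\ref{table2} is at
the percent level or below, and it can be subtracted because it is
known. It is negative, so it cannot imitate a signal.

\section{Discussions and open questions}

We have shown that the $q\bar q\to ZZ$ background to the invisible
Higgs search obeys the LO sum rule (\ref{rule}), and that it can be
subtracted using the signal sample alone. The subtraction can be kept
exact under lepton cuts, and improves any normalization method by the
factor (\ref{G}). Relative to the polarization fits of
Refs.~\cite{GN2,YL}, the advance is that no $q\bar q\to ZZ$ template is
needed. We do not claim a smaller statistical error than that of a fit
with perfectly known templates.

Equation~(\ref{amp}) holds for every current $C$. The weight $\omega$
therefore also cancels $q\bar q\to ZZ$ events in which the second boson
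decays visibly but is missed, and the sum rule can be tested in $4\ell$
data. For the same reason it cancels a mono-$Z$ signal from a vector
mediator coupled to the quark line. It could thus distinguish such a
signal from $ZH$ production.

Our results concern one background, although the largest, and they are
not a projected limit on the branching ratio. The $gg\to ZZ$ process is
not cancelled, and its top quark loop produces longitudinal $Z$ bosons
which resemble the signal. It must still be calculated. The $WZ$, $WW$,
top and $Z+{\rm jets}$ backgrounds must be subtracted with the same
weights, and they add to the variance. We have not computed real
emission at a finite veto scale, higher QCD orders, electroweak
corrections or detector resolution effects. In particular,
Table~\ref{table2} is not a full error budget of the kind given for the
$Z\gamma$ method in Ref.~\cite{Zgamma}. A simulation of
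$\av{\omega_{\cal E}}$ with these effects included is the next step. It
would also be interesting to know whether $gg\to ZZ$ obeys an
approximate sum rule of its own.

\end{document}
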